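\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\del}{\partial}

\begin{document}
\title[Convergence of the prequantum frame bundles]
{A short proof of the measured Gromov-Hausdorff convergence
of the prequantum frame bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D50, 53C23, 58J50}

\begin{abstract}
Let a family of K\"ahler structures on a prequantized symplectic manifold
degenerate to a Lagrangian torus fibration with Ricci curvature bounded
below. Hattori determined the pointed $S^1$-equivariant measured
Gromov-Hausdorff limits of the frame bundle of the prequantum line bundle,
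and showed that they detect the Bohr-Sommerfeld fibers. We give a short
proof of his theorems. At the scale of a fiber, the metrics converge to a
periodic metric of nonnegative Ricci curvature, which is flat by Bochner's
argument. The limit of the frame bundle is then read off from a parallel
coframe. The proof computes no curvature, treats all regular fibers at
once, and does not use the integrability of the complex structures.
\end{abstract}
\maketitle

\section{Introduction}
In this article we give a new proof of the main results of Hattori
\cite{Hattori}, which describe the Bohr-Sommerfeld condition in terms of
limits of Riemannian manifolds.

Let $(X,\omega)$ be a connected symplectic manifold of dimension $2n$,
possibly noncompact. Let $(L,\nabla,h)$ be a prequantum line bundle, that
is, a hermitian line bundle with a unitary connection of curvature
$-\sqrt{-1}\omega$. Two kinds of data are used to quantize it. One is an
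$\omega$-compatible complex structure $J$, which gives the holomorphic
sections of $L$. The other is a smooth map $\mu\colon X\to Y$ to an
$n$-dimensional manifold whose regular fibers $X_b=\mu^{-1}(b)$ are compact
connected Lagrangian submanifolds. Such a fiber is a {\it Bohr-Sommerfeld
fiber of $L^k$} if $L^k|_{X_b}$ has a nonzero parallel section.

When $J$ degenerates to $\mu$, holomorphic sections are expected to
concentrate on the Bohr-Sommerfeld fibers. This was proved for abelian
varieties by Baier, Mour\~ao and Nunes \cite{BMN}, for toric varieties by
Baier, Florentino, Mour\~ao and Nunes \cite{BFMN}, and for a class of
nonsingular fibrations by Yoshida \cite{Yoshida}. Hattori approached the
problem through the unit frame bundle $\pi\colon S\to X$ of $L$. If
$\sqrt{-1}\Gamma$ is its connection form, then $S$ has the metric
$\Gamma^2+\pi^*\omega(\cdot,J\cdot)$. For compact $X$, the holomorphic
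sections of $L$ correspond to the eigenfunctions on $S$ of weight one and
eigenvalue $n+1$.

We now state the theorems. Fix a regular value $b$ of $\mu$ and a point
$u\in S|_{X_b}$. Let $m$ be the least positive integer such that $X_b$ is a
Bohr-Sommerfeld fiber of $L^m$, and put $m=\infty$ if there is none. Let
$\{J_s\}_{0<s<\delta}$ be $\omega$-compatible almost complex structures,
and put
\begin{align*}
g_s:=\omega(\cdot,J_s\cdot),\qquad \hat g_s:=\Gamma^2+\pi^*g_s .
\end{align*}
We write $d_s$ and $\mu_{\hat g_s}$ for the distance and the measure of
$\hat g_s$. Throughout the article we make the two assumptions of
\cite{Hattori}:
\begin{itemize}
\item $J_s$ tends to the real polarization near $X_b$, in the sense of the
condition $\spadesuit$ recalled in Section \ref{sec pol};
\item ${\rm Ric}_{g_s}\ge\kappa g_s$ for some $\kappa\in\R$ independent of
$s$.
\end{itemize}
Convergence refers to the pointed $S^1$-equivariant measured
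Gromov-Hausdorff topology.

\begin{thm}\label{main 1}
Suppose $m<\infty$. On $\R^n\times S^1=\{(y,e^{\sqrt{-1}t})\}$ put
\begin{align*}
g_{m,\infty}:=\frac{(dt)^2}{m^2(1+\|y\|^2)}+\sum_{i=1}^n(dy_i)^2,
\end{align*}
and let $z\in S^1$ act by multiplying the second factor by $z^m$. Then
there is $K>0$ such that, as $s\to0$,
\begin{align*}
\left(S,\hat g_s,\frac{\mu_{\hat g_s}}{K\sqrt{s}^{\,n}},u\right)
\longrightarrow\left(\R^n\times S^1,g_{m,\infty},dy\,dt,(0,1)\right).
\end{align*}
\end{thm}

\begin{thm}\label{main 2}
Suppose $m=\infty$, and let $S^1$ act trivially on $\R^n$. Then there is
$K>0$ such that, as $s\to0$,
\begin{align*}
\left(S,\hat g_s,\frac{\mu_{\hat g_s}}{K\sqrt{s}^{\,n}},u\right)
\longrightarrow\Big(\R^n,\sum_{i=1}^n(dy_i)^2,dy,0\Big).
\end{align*}
\end{thm}

In either case we denote the limit by $(S_\infty,g_\infty,\mu_\infty,o)$,
and the Laplacian of this metric measure space by $\Delta_\infty$. Let
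$W(n+1)$ be the space of smooth square integrable functions
$F\colon S_\infty\to\C$ such that $\Delta_\infty F=(n+1)F$ and
$F(pz)=z^{-1}F(p)$ for all $p\in S_\infty$ and $z\in S^1$.

\begin{thm}\label{main 3}
The space $W(n+1)$ has dimension one if $m=1$, and is zero if
$1<m\le\infty$.
\end{thm}

For integrable $J_s$ these are \cite[Theorems 1.1--1.3]{Hattori}. The proof
given there expands the Ricci form in $s$. It then uses the maximum
principle and the uniqueness of Ricci-flat K\"ahler metrics to obtain a
model metric. For $m<\infty$ the limit is found by a matrix computation on
an $m$-fold cover, and a separate argument handles $m=\infty$. We know of
no other proof in this generality. Hattori and Yamashita \cite{HY1} quote
the result, and state it for almost complex structures under an additional
semiflatness hypothesis. The papers \cite{HY2,HattoriK3} prove analogues
for particular families on toric manifolds and $K3$ surfaces. They include
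singular fibers, which we do not consider.

Our proof rests on two observations. First, after a dilation of the action
coordinates, $s^{-1}g_s$ converges smoothly to a metric which descends to a
$2n$-dimensional torus. The rescaling turns $\kappa$ into $s\kappa$, so the
limit has nonnegative Ricci curvature, and Bochner's argument \cite{Bochner}
gives a parallel coframe. This replaces the curvature computation, the
uniqueness theorem and every use of integrability. Second, it is easier to
work with covectors than with vectors. The parallel coframe yields an
almost orthonormal coframe $(dy,\beta,\Gamma')$ on $S$ and an angle $\tau$
with
\begin{align*}
d\tau=\Gamma'+y\cdot\beta .
\end{align*}
The factor $1+\|y\|^2$ in $g_{m,\infty}$ is the squared length of the right
hand side.

Several ingredients are borrowed. The comparison with a Riemannian
submersion with small fibers is from \cite{Hattori}, and our functions $y$
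and $\tau$ correspond to the coordinate changes made there. The gauge in
Lemma \ref{gauge} is used in \cite[Section 2]{HY1}, and the stability of
the limit under almost isometric changes of the metric appears in
\cite[Lemma 4.7]{HattoriK3}. Rescaling to the size of the fibers and
applying a rigidity theorem is a familiar method for collapsing Calabi-Yau
metrics; see \cite{GTZ,HT}. We use no result of these papers. The proofs
need only the Liouville-Arnold theorem, the Hodge theorem, Bochner's
formula for $1$-forms and, for Theorem \ref{main 3}, the Hermite basis.

The plan of the article is the following. In Sections \ref{sec BS} and
\ref{sec pol} we write the connection and the complex structures in
action-angle coordinates. In Section \ref{sec top} we recall the topology
and give a criterion for convergence. Theorems \ref{main 1} and
\ref{main 2} are proved together in Section \ref{sec conv}, and Theorem
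\ref{main 3} is proved in Section \ref{sec spec}.

\section{Bohr-Sommerfeld fibers}\label{sec BS}
Since $X_b$ is a compact regular fiber, $\mu$ restricts to a trivial fiber
bundle on a neighborhood of it. All fibers of this bundle are Lagrangian,
because the regular values are dense. By the Liouville-Arnold theorem
\cite{Duistermaat}, $X_b$ has a neighborhood $U$ with {\it action-angle
coordinates}
\begin{align*}
U=B\times T,\qquad T=\R^n/\Lambda,\qquad
\omega=\sum_i dx_i\wedge d\theta^i .
\end{align*}
Here $B\subset\R^n$ is a convex open neighborhood of $0$, $\Lambda$ is a
lattice, the fibers of $\mu|_U$ are the tori $\{x\}\times T$, and
$\pi(u)=(0,0)$. We do not normalize $\Lambda$, so we are free to make the
change
\begin{align}\label{linear}
(x,\theta)\mapsto(Cx,{}^tC^{-1}\theta),\qquad C\in GL_n(\R).
\end{align}
A dot denotes the standard pairing on $\R^n$, and
$\|\alpha\|^2=\sum_i\alpha_i^2$ for an $\R^n$-valued $1$-form $\alpha$.

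\begin{lem}\label{gauge}
In any action-angle coordinates, there are $a\in\R^n$ and a trivialization
$S|_U=U\times(\R/2\pi\Z)$ such that $u=(0,0,0)$ and
\begin{align*}
\Gamma=dt-(x+a)\cdot d\theta .
\end{align*}
The closure $H$ of $\{e^{\sqrt{-1}a\cdot v};\,v\in\Lambda\}$ is the group
of $m$-th roots of unity if $m<\infty$, and is $S^1$ if $m=\infty$.
\end{lem}
\begin{proof}
The bundle $S|_U$ is trivial, since $\omega|_U$ is exact and $H^2(U,\Z)$
has no torsion. We have $d\Gamma=-\pi^*\omega$, so in any trivialization
$\Gamma-dt+x\cdot d\theta$ is a closed $1$-form on $U$. Write it as
$-a\cdot d\theta+d\psi$ and replace $t$ by $t+\psi$, choosing the additive
constant in $\psi$ so that $t(u)=0$.

The holonomy of $L$ along the loop in $X_b$ given by $v\in\Lambda$ is
$e^{\sqrt{-1}a\cdot v}$. Hence $X_b$ is a Bohr-Sommerfeld fiber of $L^k$ if
and only if $z^k=1$ for all $z\in H$. A closed subgroup of $S^1$ is finite
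cyclic or equal to $S^1$, which gives the last assertion.
\end{proof}

\section{Polarizations}\label{sec pol}
A complex Lagrangian subspace of $T_pU\otimes\C$ close to
${\rm Ker}(d\mu)\otimes\C$ is spanned by the vectors
\begin{align}\label{frame}
\frac{\del}{\del\theta^i}+\sum_jA_{ij}\frac{\del}{\del x_j},
\qquad i=1,\ldots,n,
\end{align}
for a unique complex symmetric matrix $A$. The span of \eqref{frame} is the
$(1,0)$-space of an $\omega$-compatible complex structure on $T_pU$ exactly
when ${\rm Im}\,A>0$, and this structure depends smoothly on $A$.

The condition of \cite[Section 7.2]{Hattori} asks that $T^{1,0}_{J_s}U$
extend smoothly to $s=0$, with value ${\rm Ker}(d\mu)\otimes\C$ and with
positive derivative there. After shrinking $B$ and $\delta$, it reads as
follows.
\begin{itemize}
\item[$\spadesuit$] For $s>0$ the bundle $T^{1,0}_{J_s}U$ is spanned by
\eqref{frame}, where $A=A(s,x,\theta)$ is smooth on $[0,\delta)\times U$,
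$A|_{s=0}=0$ and ${\rm Im}\,\del_sA|_{s=0}>0$.
\end{itemize}
The change \eqref{linear} replaces $A$ by $CA\,{}^tC$ and so preserves
$\spadesuit$. By Taylor's formula $A=sZ$, where $Z$ is smooth and
${\rm Im}\,Z>0$ on the whole of $[0,\delta)\times U$.

Put $\xi:=x/s$ and $\bar\omega:=\sum_id\xi_i\wedge d\theta^i$. Using the
coordinates $(\xi,\theta)$, we regard $U$ as the subset $s^{-1}B\times T$
of $\R^n\times T$. For two metrics, $g=(1+O(\sqrt s))g'$ means that
$g(w,w)/g'(w,w)=1+O(\sqrt s)$ uniformly in $w\neq0$.

\begin{lem}\label{rescale}
There is an $\bar\omega$-compatible almost complex structure $\bar J$ on
$\R^n\times T$, invariant under the translations in $\xi$, whose metric
$\bar g:=\bar\omega(\cdot,\bar J\cdot)$ has the following properties.
\begin{itemize}
\item[(i)] $s^{-1}g_s\to\bar g$ smoothly on compact subsets of
$\R^n\times T$.
\item[(ii)] For each $r>0$, we have $g_s=(1+O(\sqrt s))\,s\bar g$ on
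$\{\|x\|\le r\sqrt s\}$.
\end{itemize}
\end{lem}
\begin{proof}
We have $s^{-1}\omega=\bar\omega$, and the vectors \eqref{frame} equal
$\del/\del\theta^i+\sum_jZ_{ij}\,\del/\del\xi_j$. So the matrix of
$s^{-1}g_s$ in the coordinates $(\xi,\theta)$ is $G(Z(s,s\xi,\theta))$,
where $G$ is a fixed smooth map from the symmetric matrices with positive
definite imaginary part to the positive definite matrices. Define $\bar J$
by the matrix $Z(0,0,\theta)$, so that $\bar g=G(Z(0,0,\theta))$. Both
assertions follow from the smoothness of $G\circ Z$ up to $s=0$ and the
compactness of $T$.
\end{proof}

\section{Topology}\label{sec top}
We recall the convergence used in \cite[Section 6]{Hattori}, which goes
back to Fukaya and Yamaguchi \cite{FY}. In a metric space with an isometric
$S^1$-action, let $N(p,R)$ be the open $R$-neighborhood of the orbit of
$p$. It is the preimage of the $R$-ball in the orbit space.

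\begin{definition}\label{def conv}
Pointed metric measure spaces $(P_s,d_s,\nu_s,p_s)$ with isometric
$S^1$-actions {\it converge} to $(P,d,\nu,p)$ if the following holds. For
every $R>0$ there are $R_s\to R$, $\varepsilon_s\to0$ and equivariant Borel
maps $\phi_s\colon N(p_s,R_s)\to N(p,R)$ with $\phi_s(p_s)=p$, which change
distances by less than $\varepsilon_s$, have $\varepsilon_s$-dense images,
and satisfy $(\phi_s)_*(\nu_s|_{N(p_s,R_s)})\to\nu|_{N(p,R)}$ vaguely.
\end{definition}

On $S_\infty$ the distance from the orbit of $o$ is $\|y\|$. In particular,
$S_\infty$ is complete and $N(o,R)=\{\|y\|<R\}$.

\begin{prop}\label{criterion}
Let $\nu_s$ be Borel measures on $S$. Suppose that for each $r>0$ and all
small $s$ there are an $S^1$-invariant open set $D\subset S$ containing $u$
and a smooth, proper, surjective, equivariant map
$\phi_s\colon D\to N(o,r)$ with $\phi_s(u)=o$, such that the following
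hold.
\begin{itemize}
\item[(i)] $\phi_s$ is a Riemannian submersion for a metric $g'_s$ on $D$
satisfying $\lambda_s^{-2}g_s'\le\hat g_s\le\lambda_s^2g_s'$, where
$1\le\lambda_s\to1$.
\item[(ii)] The fibers of $\phi_s$ have $d_s$-diameter at most $\delta_s$,
where $\delta_s\to0$.
\item[(iii)] $(\phi_s)_*(\nu_s|_D)=\mu_\infty|_{N(o,r)}$.
\end{itemize}
Then $(S,d_s,\nu_s,u)$ converges to $(S_\infty,g_\infty,\mu_\infty,o)$.
\end{prop}
\begin{proof}
Given $R$, let $c$ be the diameter of $N(o,R)$ in $S_\infty$ and take
$r=R+c+1$. For $\rho<r$ put $D_\rho:=\phi_s^{-1}(N(o,\rho))$. By
properness, $D_\rho$ has compact closure in $D$. So a path in $S$ can leave
$D_\rho$ only through a point of $D$ lying over $\{\|y\|=\rho\}$.

Let $p,q\in D_R$, and let $\ell\le c$ be the distance between $\phi_s(p)$
and $\phi_s(q)$. We claim that
\begin{align}\label{distance}
\lambda_s^{-1}\ell\le d_s(p,q)\le\lambda_s\ell+\delta_s .
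\end{align}
If a path from $p$ to $q$ stays in $D_{R+c}$, its image has length at least
$\ell$. Otherwise the image of an initial arc has length at least
$c\ge\ell$. By (i), this gives the first inequality. Next, a minimizing
geodesic from $\phi_s(p)$ to $\phi_s(q)$ lies in $N(o,r)$. By properness it
has a $g_s'$-horizontal lift starting at $p$. The lift has $g_s'$-length
$\ell$ and ends in the fiber containing $q$, which gives the second
inequality.

Put $R_s:=R/\lambda_s$ and $R_s':=(R_s-\delta_s)/\lambda_s$. Both tend to
$R$, and
\begin{align}\label{balls}
D_{R_s'}\subset N(u,R_s)\subset D_R .
\end{align}
Indeed, $\phi_s$ maps the orbit of $u$ onto the orbit of $o$, so
\eqref{distance} gives the first inclusion. The second holds because a path
which starts on the orbit of $u$ and leaves $D_R$ has length at least
$R_s$.

Now restrict $\phi_s$ to $N(u,R_s)$. By \eqref{distance} it changes
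distances by at most $(\lambda_s-1)c+\delta_s$. By \eqref{balls} its image
lies between $N(o,R_s')$ and $N(o,R)$. By (iii) the image measure lies
between the restrictions of $\mu_\infty$ to these two sets. Hence it
satisfies Definition \ref{def conv}.
\end{proof}

\section{Convergence}\label{sec conv}

\subsection{The lower bound of the Ricci curvatures}
The curvature assumption is used only in the next proposition.

\begin{prop}\label{flat}
After a change of the form \eqref{linear}, there are a smooth map
$f\colon T\to\R^n$ with $f(0)=0$ and a constant real symmetric matrix
$\Sigma$ such that
\begin{align*}
\bar g=\|\eta\|^2+\|d\theta-\Sigma\eta\|^2,\qquad
\eta:=d(\xi-f(\theta)).
\end{align*}
\end{prop}
\begin{proof}
Constant rescaling does not change the Ricci tensor, so
${\rm Ric}_{s^{-1}g_s}\ge s\kappa\,(s^{-1}g_s)$. Lemma \ref{rescale} (i)
gives ${\rm Ric}_{\bar g}\ge0$. The tensors $\bar g$, $\bar\omega$ and
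$\bar J$ descend to the torus $M:=(\R^n/\Z^n)\times T$. For a harmonic
$1$-form $\alpha$ on $M$, Bochner's formula
\begin{align*}
\int_M\left(|\nabla^{\bar g}\alpha|^2
+{\rm Ric}_{\bar g}(\alpha^\sharp,\alpha^\sharp)\right)d\mu_{\bar g}=0
\end{align*}
shows that $\alpha$ is parallel. Since $b_1(M)=2n$, a basis of the harmonic
$1$-forms is a parallel coframe.

It follows that all harmonic forms and all Killing fields on $M$ are
parallel. Indeed, the coefficients of a harmonic form in this coframe are
harmonic functions, hence constants. If $V$ is a Killing field and $\alpha$
is a harmonic $1$-form, then $\mathcal L_V\alpha=d(\alpha(V))$ is harmonic
and exact, so $\alpha(V)$ is constant.

The fields $\del/\del\xi_i$ are Killing. The form $\bar\omega$ is harmonic,
since it and $*\bar\omega=\bar\omega^{n-1}/(n-1)!$ are closed. Hence these
are parallel, and so are the forms
$d\theta^i=\bar\omega(\del/\del\xi_i,\cdot)$.

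Let $\eta_i=d\xi_i-df_i$ be the harmonic form cohomologous to $d\xi_i$,
where $f_i\in C^\infty(M)$ vanishes at $(0,0)$. The function
$\del f_i/\del\xi_j=\delta_{ij}-\eta_i(\del/\del\xi_j)$ is constant, and it
vanishes at a maximum point of $f_i$. So $f_i$ depends only on $\theta$,
and the $\eta_i$ are linearly independent. The form
\begin{align*}
\bar\omega-\sum_i\eta_i\wedge d\theta^i=d(f\cdot d\theta)
\end{align*}
is parallel and exact on $M$, hence zero. We now return to $\R^n\times T$.
The Gram matrix of the $\eta_i$ is constant, and \eqref{linear} replaces
$\eta$ by $C\eta$. Thus we may assume that the $\eta_i$ are orthonormal.

Since $\bar\omega=\sum_i\eta_i\wedge d\theta^i$, the distribution
${\rm Ker}\,\eta$ is Lagrangian. So is its orthogonal complement
$\bar J\,{\rm Ker}\,\eta$, which has the orthonormal frame
$E_i:=\eta_i^\sharp$. Therefore $E_i,\bar JE_i$ form an orthonormal frame
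of $\bar g$. The dual coframe consists of the $\eta_i$ and the forms
\begin{align*}
\bar g(\bar JE_i,\cdot)=\bar\omega(E_i,\cdot)
=d\theta^i-\sum_j\Sigma_{ij}\eta_j,\qquad \Sigma_{ij}:=d\theta^j(E_i).
\end{align*}
The matrix $\Sigma$ is constant because $d\theta^j$ and $E_i$ are parallel.
It is symmetric because
$0=\bar\omega(E_i,E_k)=\Sigma_{ki}-\Sigma_{ik}$.
\end{proof}

\subsection{Local description of the metrics}
Take the coordinates of Proposition \ref{flat}, and then the trivialization
of Lemma \ref{gauge}. On $S|_U$ define
\begin{align*}
y&:=\frac{x-sf(\theta)}{\sqrt s},&
\tau&:=t-a\cdot\theta-\frac12\,y\cdot\Sigma y,\\
\beta&:=\sqrt s\,d\theta-\Sigma\,dy,&
\Gamma'&:=\Gamma+sf\cdot d\theta .
\end{align*}
The function $\tau$ is multivalued, but $d\tau$ is well defined. If
$m<\infty$, then $e^{\sqrt{-1}m\tau}$ is also well defined, by Lemma
\ref{gauge}. Since $\Gamma'=dt-a\cdot d\theta-\sqrt s\,y\cdot d\theta$ and
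$\Sigma$ is symmetric, we have
\begin{align}\label{key}
d\tau=\Gamma'+y\cdot\beta .
\end{align}
Since $dy=\sqrt s\,\eta$, Proposition \ref{flat} shows that
\begin{align}\label{model}
g_s':=(\Gamma')^2+s\bar g=(\Gamma')^2+\|dy\|^2+\|\beta\|^2 .
\end{align}

Fix $r>0$ and put $D:=\{\|y\|<r\}\subset S|_U$. For small $s$, the
coordinates $(y,\theta,t)$ identify $D$ with
\begin{align}\label{product}
\{y\in\R^n;\,\|y\|<r\}\times T\times(\R/2\pi\Z),
\end{align}
and $\|x\|\le(r+1)\sqrt s$ on $D$. The $g_s'$-norm of $\Gamma'-\Gamma$ is
$\sqrt s\,|f\cdot d\theta|_{\bar g}=O(\sqrt s)$. Together with Lemma
\ref{rescale} (ii), this gives
\begin{align}\label{compare}
\hat g_s=(1+O(\sqrt s))\,g_s'\quad\mbox{on }D .
\end{align}

\subsection{Convergence}
\begin{proof}[Proof of Theorems \ref{main 1} and \ref{main 2}]
Define $\phi_s\colon D\to N(o,r)$ by
\begin{align*}
\phi_s:=(y,e^{\sqrt{-1}m\tau})\quad\mbox{if }m<\infty,\qquad
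\phi_s:=y\quad\mbox{if }m=\infty .
\end{align*}
This map is equivariant and sends $u$ to $o$. It is proper and surjective
by \eqref{product}. We check the three conditions of Proposition
\ref{criterion}.

(i) A smooth map is a Riemannian submersion if and only if the pullback of
covectors preserves inner products. By \eqref{key} and \eqref{model}, the
$dy_i$ are $g_s'$-orthonormal, and $d\tau$ is orthogonal to them with
squared norm $1+\|y\|^2$. On $S_\infty$ the $dy_i$ are also orthonormal. If
$m<\infty$, the remaining covector $dt$ on $S_\infty$ is orthogonal to
them, has squared norm $m^2(1+\|y\|^2)$, and pulls back to $m\,d\tau$. So
$\phi_s$ is a Riemannian submersion for $g_s'$, and (i) follows from
\eqref{compare}.

(ii) For $v\in\R^n$ consider the translation
\begin{align*}
T_v(y,\theta,t):=(y,\theta+v,t+a\cdot v).
\end{align*}
It preserves $\phi_s$, and for $v\in\Lambda$ it is the action of
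$e^{\sqrt{-1}a\cdot v}$. On the vector $(0,v,a\cdot v)$ the forms $dy$,
$\beta$, $\Gamma'$ take the values $0$, $\sqrt s\,v$,
$-\sqrt s\,y\cdot v$. Hence $T_v$ moves each point by a $g_s'$-distance of
at most $\sqrt{s(1+r^2)}\,\|v\|$.

Let $\varepsilon>0$. Since $H$ is compact, there is $C_\varepsilon$,
independent of $s$, such that the elements $e^{\sqrt{-1}a\cdot v}$ with
$v\in\Lambda$ and $\|v\|\le C_\varepsilon$ are $\varepsilon$-dense in $H$
with respect to arc length. Suppose $\phi_s(p)=\phi_s(q)$. Choose $w$ with
$\|w\|\le{\rm diam}\,T$ such that $T_wp$ and $q$ have the same
$\theta$-coordinate. Then $q=(T_wp)z$ for some $z\in S^1$. This $z$ fixes
$\phi_s(p)$, so $z\in H$ by Lemma \ref{gauge}. Thus, for some $v$ as above,
$T_vT_wp$ is joined to $q$ by an arc of an $S^1$-orbit of length at most
$\varepsilon$. We obtain
\begin{align*}
d_s(p,q)\le\lambda_s\left(\sqrt{s(1+r^2)}\,
({\rm diam}\,T+C_\varepsilon)+\varepsilon\right).
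\end{align*}
Letting $s\to0$ and then $\varepsilon\to0$ proves (ii).

(iii) The volume form of $g_s$ is $\omega^n/n!$, so on $D$ we have
\begin{align*}
d\mu_{\hat g_s}=dx\,d\theta\,dt=\sqrt s^{\,n}\,dy\,d\theta\,dt .
\end{align*}
If $m<\infty$, then for fixed $(y,\theta)$ the map $t\mapsto m\tau$
preserves the Lebesgue measure of $\R/2\pi\Z$. Hence (iii) holds for
$\nu_s=\mu_{\hat g_s}/(K\sqrt s^{\,n})$ with $K=\int_Td\theta$. If
$m=\infty$, it holds with $K=2\pi\int_Td\theta$.
\end{proof}

\begin{rem}
The same proof applies to the metrics $\sigma\Gamma^2+\pi^*g_s$ with
$\sigma>0$, which are allowed in \cite[Section 7]{Hattori}. One replaces
$(\Gamma')^2$ by $\sigma(\Gamma')^2$ in \eqref{model}. The squared norm of
$d\tau$ becomes $\sigma^{-1}+\|y\|^2$, and this takes the place of
$1+\|y\|^2$ in $g_{m,\infty}$. Also, Proposition \ref{flat} needs only
${\rm Ric}_{g_s}\ge\kappa_sg_s$ on $U$ with $s\kappa_s\to0$, so the
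theorems hold under this weaker bound.
\end{rem}

\section{The eigenfunctions on the limit spaces}\label{sec spec}
\begin{proof}[Proof of Theorem \ref{main 3}]
If $1<m\le\infty$, then some $z\neq1$ acts trivially on $S_\infty$, and
$F(pz)=z^{-1}F(p)$ forces $F=0$.

Let $m=1$. The operator associated with the energy
$\int|dF|_{g_\infty}^2\,dy\,dt$ is
\begin{align*}
\Delta_\infty=\Delta_{\R^n}-(1+\|y\|^2)\frac{\del^2}{\del t^2},\qquad
\Delta_{\R^n}:=-\sum_i\frac{\del^2}{\del y_i^2}.
\end{align*}
So $W(n+1)$ consists of the functions $\varphi(y)e^{-\sqrt{-1}t}$ such that
$\varphi\in L^2(\R^n)$ is smooth and
\begin{align}\label{oscillator}
(\Delta_{\R^n}+\|y\|^2-n)\varphi=0 .
\end{align}
The Hermite functions $h_k$, $k\in\Z_{\ge0}^n$, are Schwartz functions,
form an orthonormal basis of $L^2(\R^n)$, and satisfy
$(\Delta_{\R^n}+\|y\|^2-n)h_k=2|k|h_k$, where $|k|=\sum_ik_i$; see
\cite[Chapter 1]{Thangavelu}. Pairing \eqref{oscillator}, as an equation of
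tempered distributions, with $h_k$ gives
$|k|\langle\varphi,h_k\rangle=0$. Hence the solutions are exactly the
multiples of $h_0=\pi^{-n/4}e^{-\|y\|^2/2}$.
\end{proof}

\begin{rem}
Square integrability is implicit in \cite[Theorem 1.3]{Hattori}, whose
proof takes place in $L^2$. It cannot be omitted: for $n=1$, the equation
\eqref{oscillator} has two independent smooth solutions. The opposite
convention $F(pz)=zF(p)$ gives the complex conjugate space, which has the
same dimension.
\end{rem}

\end{document}
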